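\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cR}{\mathscr{R}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[The mean ergodic theorems of Gerlach and Kunze]{A short proof of the mean ergodic theorems of Gerlach and Kunze}
\author{Claude}
\date{Autonomous unpublished manuscript}

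\begin{abstract}
Gerlach and Kunze characterized mean ergodicity on norming dual pairs and, in a sharper form, for Markovian semigroups on the pair $(C_b(E),\cM(E))$ over a Polish space $E$. We give short, self-contained proofs of both theorems. In the Markovian case, an elementary lemma on positive operators on Lipschitz functions replaces the tightness and equicontinuity arguments. The proof also shows that the index set of the averages need not contain a cofinal sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a power-bounded operator on a Banach space $X$ and put $A_n:=n^{-1}\sum_{k=0}^{n-1}T^k$. Whether these averages converge can be read off from the fixed vectors of $T$ and $T^*$, see \cite[\S 2.1]{krengel}.

\begin{thm}\label{t.classical}
For such an operator, each of the following implies the others.
\begin{enumerate}[(i)]
\item For all $x\in X$, the sequence $(A_nx)$ converges in norm.
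\item For all $x\in X$, the sequence $(A_nx)$ has a weak cluster point.
\item $\fix(T)$ separates $\fix(T^*)$.
\item $X$ is the direct sum of $\fix(T)$ and the closure of $(I-T)X$.
\end{enumerate}
\end{thm}

Versions for general semigroups and general averages go back to Eberlein \cite{eberlein}. For results on locally convex spaces we refer to \cite{alm,kreidler}. The transition semigroup of a Markov process on a Polish space $E$ calls for a different setting, since it acts both on the bounded continuous functions $C_b(E)$ and on the measures $\cM(E)$, and each space supplies the natural weak topology for the other. Weak convergence of the averages of such semigroups is often studied under the \emph{e-property}, i.e.\ equicontinuity of the orbits of bounded Lipschitz functions, or under weaker variants of it, see \cite{glll,kps,ls}.

Gerlach and Kunze \cite{gk} obtained two counterparts of Theorem \ref{t.classical} in this setting. The first \cite[Thm 4.4]{gk} holds on every norming dual pair and retains only some of the implications. The second and deeper one \cite[Thm 5.7]{gk} recovers all of them for Markovian semigroups on $(C_b(E),\cM(E))$, under a compactness hypothesis on the averages of Lipschitz functions which follows from the e-property.

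Their proof of the second theorem runs along a cofinal sequence of averages. It quotes the result that a sequence of positive measures is tight if its integrals converge for all bounded Lipschitz functions \cite[Cor 8.6.3]{bogachev}. It then passes from tightness to equicontinuity of the averages in the strict topology, and from there to compactness of all orbits, using the theorems of Prohorov, Arzel\`a--Ascoli and Stone--Weierstrass. The quoted result has been reproved and extended to signed measures by Hille, Szarek, Worm and Ziemla\'nska \cite{hswz}, see also Pachl \cite{pachl}. We know of no other proof of the ergodic theorem itself.
\medskip

In this article we prove both theorems without any of these tools. Apart from basic facts on measures and on the strict topology, we use only the theorems of Daniell--Stone and Dini. The idea is to study the limit of the averages instead of the averages themselves. On Lipschitz functions this limit is easily seen to exist, and the only danger is that it loses mass. The lost mass is described by an invariant function $h$ which every invariant measure annihilates. A short argument (Lemma \ref{l.continuous}) shows that $h$ is \emph{continuous}, so the separation of the fixed spaces forces $h=0$. Arbitrary continuous functions are then squeezed between Lipschitz functions. As no sequence of averages is ever selected, the cofinal sequence required in \cite{gk} becomes superfluous.

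Several ingredients are classical. Lemma \ref{l.cluster} is the usual argument behind Theorem \ref{t.classical} and condenses \cite[Lemmas 4.5--4.8]{gk}. The principle that existence of fixed points on one side of a duality yields uniqueness on the other appears already in \cite{heyneman}. Lemma \ref{l.continuous} is a gliding hump argument, and its splitting of the humps into disjoint infinite families is familiar from proofs of Phillips' lemma, cf.\ \cite[Ch.\ VII]{diestel}. Gliding humps of Lipschitz functions are also used in \cite{hswz,ls}, where they rest on a geometric construction of well separated sets. We avoid that construction by letting the humps overlap and taking their supremum. Lemma \ref{l.measure} adapts Ulam's proof that measures on Polish spaces are tight, and criteria of this kind are well known, cf.\ \cite{pachl}.
\medskip

Section \ref{s.pairs} fixes the terminology. The theorem for general pairs is proved in Section \ref{s.general} and the one for $(C_b(E),\cM(E))$ in Section \ref{s.markov}. Two counterexamples in Section \ref{s.examples} show where the argument has to stop.

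\section{Norming dual pairs and average schemes}\label{s.pairs}

We use the terminology of \cite{gk}. Two Banach spaces $X$ and $Y$ with a duality $\dual{\cdot}{\cdot}$ form a \emph{norming dual pair} if the norm of each element of either space equals its norm as a functional on the other. We abbreviate $\sigma:=\sigma(X,Y)$ and $\sigma':=\sigma(Y,X)$. A linear operator $S$ on $X$ is $\sigma$-continuous, in symbols $S\in\cL(X,\sigma)$, precisely when there is an operator $S'$ on $Y$ with $\dual{Sx}{y}=\dual{x}{S'y}$ for all $x$ and $y$. Then $S'$ is $\sigma'$-continuous and $\|S'\|=\|S\|$.

\begin{defn}
Let $\cS\subset\cL(X,\sigma)$ be a semigroup containing $I$, put $\cS':=\{S':S\in\cS\}$, and let $\cA=(A_\alpha)_{\alpha\in\Lambda}$ be a net in $\cL(X,\sigma)$. We call $(\cS,\cA)$ an \emph{average scheme} if, for all $x\in X$, $y\in Y$ and $S\in\cS$,
\begin{enumerate}
\item[(AS1)] $\sup_\alpha\|A_\alpha\|<\infty$;
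\item[(AS2)] $A_\alpha x\in\overline{\co}^{\sigma}(\cS x)$ and $A_\alpha'y\in\overline{\co}^{\sigma'}(\cS'y)$ for every $\alpha$;
\item[(AS3)] the nets $A_\alpha(S-I)x$, $(S-I)A_\alpha x$, $A_\alpha'(S'-I)y$ and $(S'-I)A_\alpha'y$ tend to $0$ in norm.
\end{enumerate}
\end{defn}

The definition is symmetric: the adjoints form an average scheme on $(Y,X)$. We will work with the $\sigma$-closed subspaces
\begin{align*}
\fix(\cS)&:=\{x\in X: Sx=x\text{ for all }S\in\cS\},\\
\cR(\cS)&:=\overline{\operatorname{span}}^{\,\sigma}\{x-Sx: x\in X,\ S\in\cS\}
\end{align*}
and with their $\sigma'$-closed counterparts $\fix(\cS')$ and $\cR(\cS')$ in $Y$. The identity $\dual{x-Sx}{y}=\dual{x}{y-S'y}$ shows that
\begin{equation}\label{eq.orth}
\dual{\cR(\cS)}{\fix(\cS')}=\{0\}=\dual{\fix(\cS)}{\cR(\cS')}.
\end{equation}
A set $V\subset Y$ \emph{separates} a subspace $U\subset X$ if $0$ is the only element of $U$ that annihilates $V$. The same term is used with $X$ and $Y$ interchanged.

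\section{Convergence on general pairs}\label{s.general}

A net \emph{clusters} if each of its subnets has a cluster point. An average scheme is \emph{weakly ergodic} if $(A_\alpha x)$ is $\sigma$-convergent for all $x\in X$ and $(A_\alpha'y)$ is $\sigma'$-convergent for all $y\in Y$. Here is the first theorem of Gerlach and Kunze.

\begin{thm}\label{t.general}
For an average scheme $(\cS,\cA)$ on a norming dual pair $(X,Y)$, the following two assertions are equivalent.
\begin{enumerate}[(i)]
\item $(\cS,\cA)$ is weakly ergodic.
\item All nets $(A_\alpha x)$ cluster in $(X,\sigma)$ and all nets $(A_\alpha'y)$ cluster in $(Y,\sigma')$.
\end{enumerate}
They have the following consequences.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Each of the spaces $\fix(\cS)$ and $\fix(\cS')$ separates the other.
\item $X=\fix(\cS)\oplus\cR(\cS)$ and $Y=\fix(\cS')\oplus\cR(\cS')$.
\item $Px:=\sigma\text{-}\lim_\alpha A_\alpha x$ defines an operator $P\in\cL(X,\sigma)$ with adjoint $P'y=\sigma'\text{-}\lim_\alpha A_\alpha'y$. The operators $P$ and $P'$ are the projections onto the first summands in (iv) along the second ones, and $SP=PS=P$ for all $S\in\cS$.
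\end{enumerate}
\end{thm}

We call $P$ the \emph{ergodic projection}. One lemma suffices for the proof.

\begin{lem}\label{l.cluster}
Let $(\cS,\cA)$ be an average scheme on $(X,Y)$ and let $x\in X$.
\begin{enumerate}[(a)]
\item If $\bar x$ is a $\sigma$-cluster point of $(A_\alpha x)$, then $\bar x\in\fix(\cS)$ and $x-\bar x\in\cR(\cS)$.
\item If $\fix(\cS')+\cR(\cS')$ separates $X$, then $\fix(\cS')$ separates $\fix(\cS)$.
\item If $\fix(\cS')$ separates $\fix(\cS)$, then $\fix(\cS)\cap\cR(\cS)=\{0\}$, and $(A_\alpha x)$ converges in every topology $\tau\supset\sigma$ in which it clusters.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $S\in\cS$, the vector $(S-I)\bar x$ is a $\sigma$-cluster point of $((S-I)A_\alpha x)$, so it is $0$ by (AS3). By (AS2), the closed subspace $\cR(\cS)$ contains every $x-A_\alpha x$, hence also $x-\bar x$.

(b) By \eqref{eq.orth}, an element of $\fix(\cS)$ that annihilates $\fix(\cS')$ annihilates the whole sum.

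(c) The first claim follows from \eqref{eq.orth}. By (a), the difference of two $\sigma$-cluster points of $(A_\alpha x)$ lies in $\fix(\cS)\cap\cR(\cS)$, so there is at most one $\tau$-cluster point. A net that clusters and has only one cluster point converges to it, since a subnet avoiding an open neighborhood of that point would produce another one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
Clearly (i) implies (ii). Assume (ii) and apply Lemma \ref{l.cluster} to the scheme and to its adjoint. Part (a) gives $X=\fix(\cS)+\cR(\cS)$ and $Y=\fix(\cS')+\cR(\cS')$. Now (b) gives (iii), and (c) gives (iv) and (i). By (a), the limits $Px$ of $(A_\alpha x)$ and $Qy$ of $(A_\alpha'y)$ are the components of $x$ and $y$ in the fixed spaces. Passing to the limit in $\dual{A_\alpha x}{y}=\dual{x}{A_\alpha'y}$, we find $P\in\cL(X,\sigma)$ and $P'=Q$. Finally, $SP=P$ because $P$ maps into $\fix(\cS)$, and $PS=P$ because $P$ vanishes on $\cR(\cS)$.
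\end{proof}

\section{Positive average schemes on $(C_b(E),\cM(E))$}\label{s.markov}

Let $E$ be a Polish space and $d$ a complete metric inducing its topology. We consider the pair $(C_b(E),\cM(E))$, where $\cM(E)$ is the space of complex Borel measures and $\dual{f}{\mu}=\int f\,d\mu$. The \emph{strict topology} $\beta_0$ on $C_b(E)$ is given by the seminorms $\|\varphi f\|_\infty$, where $\varphi$ runs through the bounded functions vanishing at infinity. All we need to know is that $\beta_0$ is finer than $\sigma$ and that on norm bounded sets it is the topology of uniform convergence on compact sets \cite[Thms 7.6.3 and 2.10.4]{jarchow}.

We write $L$ for the space of real-valued bounded Lipschitz functions on $(E,d)$. The standing assumption of \cite[Section 5]{gk} is the following.

\begin{hyp}\label{h.lip}
The net $(A_\alpha g)$ clusters in $(C_b(E),\beta_0)$ whenever $g\in L$.
\end{hyp}

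We begin with two lemmas on $L$, neither of which involves a semigroup. The first is the heart of the proof.

\begin{lem}\label{l.continuous}
Let $Z$ be a metric space and $T:L\to C_b(Z)$ a positive linear map. If $g_1\geq g_2\geq\dots\geq0$ are functions in $L$ with Lipschitz constant at most $1$, then $\inf_n Tg_n$ is continuous.
\end{lem}

\begin{proof}
As $Z$ is metric, it suffices to show that the decreasing sequence $(Tg_n)$ is uniformly Cauchy on every compact set $K\subset Z$. If it is not, there are $\eps>0$, indices $n_1<n_2<\dots$ and points $x_k\in K$ such that
\[
(Tu_k)(x_k)\geq\eps,\qquad\text{where } u_k:=g_{n_k}-g_{n_{k+1}}\geq 0 .
\]
Choose an infinite set $J\subset\N$ along which $(x_k)$ converges, say to $x$. Split $J$ into disjoint infinite sets $J_1,J_2,\dots$ and put
\[
w_r:=\sup_{k\in J_r}u_k .
\]
Each $u_k$ is $2$-Lipschitz and lies between $0$ and $g_1$, so $w_r\in L$. For $k\in J_r$ we have $(Tw_r)(x_k)\geq(Tu_k)(x_k)\geq\eps$, and the continuity of $Tw_r$ yields $(Tw_r)(x)\geq\eps$. But $w_1+\dots+w_N\leq\sum_k u_k\leq g_1$. Hence $N\eps\leq(Tg_1)(x)$ for every $N\in\N$, which is absurd.
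\end{proof}

Fix a dense sequence $(z_k)$ in $E$ and define
\[
\rho_n(x):=\min\{1,d(x,z_1),\dots,d(x,z_n)\}.
\]
These functions are $1$-Lipschitz and decrease pointwise to $0$. By the second lemma, they alone decide whether a positive functional is a measure.

\begin{lem}\label{l.measure}
Let $\ell$ be a positive linear functional on $L$ with $\ell(\rho_n)\to0$. Then there is a positive $\nu\in\cM(E)$ such that $\ell(g)=\dual{g}{\nu}$ for all $g\in L$.
\end{lem}

\begin{proof}
The space $L$ is a vector lattice which contains $\one$ and generates the Borel $\sigma$-algebra. By the Daniell--Stone theorem \cite[Thm 4.5.2]{dudley}, such a measure $\nu$ therefore exists provided that $\ell(g_m)\to0$ for every sequence $(g_m)\subset L$ decreasing pointwise to $0$. To verify this, we may assume $g_1\leq\one$. Given $\eps>0$, choose $n_j$ with $\ell(\rho_{n_j})\leq4^{-j}\eps$ and put $\psi_m:=\sum_{j=1}^m2^j\rho_{n_j}$, so that $\ell(\psi_m)\leq\eps$. It is enough to find one $m$ with $g_m\leq\eps\one+\psi_m$, for then $\lim_k\ell(g_k)\leq\eps\ell(\one)+\eps$.

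Suppose instead that for each $m$ there is a point $y_m$ with $g_m(y_m)>\eps+\psi_m(y_m)$. Then $\psi_m(y_m)<1$. Thus, for $m\geq j$, the point $y_m$ lies within $2^{-j}$ of the finite set $\{z_1,\dots,z_{n_j}\}$. So $(y_m)$ is totally bounded and, $d$ being complete, has a cluster point $y$. Since $g_k(y_m)\geq g_m(y_m)>\eps$ for $m\geq k$, we obtain $g_k(y)\geq\eps$ for all $k$, a contradiction.
\end{proof}

We come to the main theorem. In \cite[Thm 5.7]{gk} it is assumed in addition that $S\one=\one$ for all $S\in\cS$ and that $\Lambda$ contains an increasing cofinal sequence.

\begin{thm}\label{t.main}
Let $(\cS,\cA)$ be an average scheme on $(C_b(E),\cM(E))$ such that $\cS$ consists of positive operators and Hypothesis \ref{h.lip} holds. Then the following four assertions are equivalent.
\begin{enumerate}[(i)]
\item The scheme is weakly ergodic and, with $P$ denoting the ergodic projection, $A_\alpha f\to Pf$ in $\beta_0$ for all $f\in C_b(E)$.
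\item Each of the nets $(A_\alpha'\delta_x)$, $x\in E$, has a $\sigma'$-cluster point.
\item $\fix(\cS')$ separates $\fix(\cS)$.
\item $\cM(E)=\fix(\cS')\oplus\cR(\cS')$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (i) trivially implies (ii), and it implies (iv) by Theorem \ref{t.general}. Under (iv), and by Lemma \ref{l.cluster}(a) also under (ii), the space $\fix(\cS')+\cR(\cS')$ contains all Dirac measures. These separate $C_b(E)$, so (iii) follows from Lemma \ref{l.cluster}(b). It remains to deduce (i) from (iii).
\smallskip

\emph{Step 1: Lipschitz functions.}
The positive cone of $C_b(E)$ is convex and $\sigma$-closed, so every $A_\alpha$ is positive by (AS2). By Hypothesis \ref{h.lip} and Lemma \ref{l.cluster},
\[
Tg:=\beta_0\text{-}\lim_\alpha A_\alpha g
\]
defines a positive linear map $T:L\to C_b(E)$ with $Tg\in\fix(\cS)$ and $Tg-g\in\cR(\cS)$. By Lemma \ref{l.continuous}, the function $h:=\inf_nT\rho_n$ belongs to $C_b(E)$. Dominated convergence shows that both $T\rho_n$ and $T\rho_n-\rho_n$ tend to $h$ with respect to $\sigma$. Hence
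\[
h\in\fix(\cS)\cap\cR(\cS)=\{0\}
\]
by Lemma \ref{l.cluster}(c). Thus $\dual{T\rho_n}{\mu}\to0$ for every positive $\mu\in\cM(E)$, and Lemma \ref{l.measure} provides a positive $\tilde\mu\in\cM(E)$ with
\begin{equation}\label{eq.rep}
\dual{Tg}{\mu}=\dual{g}{\tilde\mu}\qquad\text{for all }g\in L.
\end{equation}

\emph{Step 2: Continuous functions.}
Let $f\in C_b(E)$ be real-valued. The functions
\[
u_n(x):=\inf_{y\in E}\big(f(y)+n\,d(x,y)\big),\qquad v_n(x):=\sup_{y\in E}\big(f(y)-n\,d(x,y)\big)
\]
belong to $L$ and satisfy $u_n\uparrow f$ and $v_n\downarrow f$ pointwise. By \eqref{eq.rep} and monotone convergence,
\begin{equation}\label{eq.limits}
\lim_n\dual{Tu_n}{\mu}=\dual{f}{\tilde\mu}=\lim_n\dual{Tv_n}{\mu}
\end{equation}
for every positive $\mu$. Taking Dirac measures, we see that $(Tu_n)$ increases and $(Tv_n)$ decreases pointwise to the same bounded function $\bar f$. Being both lower and upper semicontinuous, $\bar f$ is continuous, and \eqref{eq.limits} gives $\dual{\bar f}{\mu}=\dual{f}{\tilde\mu}$. From
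\begin{equation}\label{eq.squeeze}
A_\alpha u_n\leq A_\alpha f\leq A_\alpha v_n\qquad\text{and}\qquad Tu_n\leq\bar f\leq Tv_n
\end{equation}
we obtain, for every compact $K\subset E$ and every $n$,
\[
\limsup_\alpha\,\sup_K|A_\alpha f-\bar f|\leq\sup_K\,(Tv_n-Tu_n).
\]
The right-hand side tends to $0$ by Dini's theorem. In view of (AS1), this means that $A_\alpha f\to\bar f$ in $\beta_0$. In particular,
\[
\dual{f}{A_\alpha'\mu}=\dual{A_\alpha f}{\mu}\to\dual{\bar f}{\mu}=\dual{f}{\tilde\mu}
\]
for every positive $\mu$. Since $\tilde\mu$ does not depend on $f$, it is the $\sigma'$-limit of $(A_\alpha'\mu)$. By linearity, both convergence statements extend to complex functions and measures. This proves (i).
\end{proof}

\begin{rem}
If Hypothesis \ref{h.lip} is assumed only with $\sigma$ in place of $\beta_0$, then each of (ii)--(iv) is still equivalent to weak ergodicity. Indeed, define $T$ as a $\sigma$-limit. The proof is unchanged up to \eqref{eq.squeeze}. Integrating \eqref{eq.squeeze} against a positive $\mu$ and using \eqref{eq.limits}, we get $\dual{A_\alpha f}{\mu}\to\dual{f}{\tilde\mu}=\dual{\bar f}{\mu}$, as required.
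\end{rem}

\begin{rem}
The two lemmas also give a quick proof of the result on sequences of measures mentioned in the introduction, in the form of \cite[Thm 3.2]{hswz}. Let $\mu_k\in\cM(E)$ be positive and suppose that $\ell(g):=\lim_k\dual{g}{\mu_k}$ exists for all $g\in L$. Put $Z:=\{0\}\cup\{1/k:k\in\N\}$, $(Tg)(1/k):=\dual{g}{\mu_k}$ and $(Tg)(0):=\ell(g)$. The function $\inf_nT\rho_n$ vanishes at every point $1/k$, hence at $0$ by Lemma \ref{l.continuous}. So $\ell$ is given by a measure $\nu$, by Lemma \ref{l.measure}. Squeezing between $u_n$ and $v_n$ shows that $\mu_k\to\nu$ in $\sigma'$.
\end{rem}

\section{Counterexamples}\label{s.examples}

The first example explains why Lemma \ref{l.continuous} is applied to the special sequence $(\rho_n)$, leaving general decreasing sequences to Lemma \ref{l.measure}.

\begin{example}
Lemma \ref{l.continuous} fails without a common Lipschitz bound. For $E=Z=[0,1]$, the inclusion map $T$ and $g_n(x)=x^n$, the infimum is the indicator function of $\{1\}$.
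\end{example}

Completeness of $d$ was used only in Lemma \ref{l.measure}. The second example shows that Theorem \ref{t.main} is false without it.

\begin{example}
Let $E:=[0,1]^2\setminus\{(0,0)\}$. This is a Polish space on which the Euclidean metric $d$ is not complete. Put $(Sf)(s,t):=f(s,t/2)$. The powers of $S$ and their Ces\`aro averages $A_n$ form an average scheme of Markovian operators.

If $g$ is Lipschitz for $d$ with constant $c$, then $\|S^{n+1}g-S^ng\|_\infty\leq c2^{-n}$. Thus $(A_ng)$ converges uniformly, and Hypothesis \ref{h.lip} holds for this metric. The measures $\delta_{(s,0)}$ with $s>0$ are invariant. If $f\in\fix(\cS)$ annihilates them, then $f(s,t)=\lim_nf(s,2^{-n}t)=0$ for all $s>0$, whence $f=0$ by continuity. So assertion (iii) of Theorem \ref{t.main} holds.

However, $g(s,t):=s+t$ is strictly positive on $E$ and $\dual{g}{A_n'\delta_{(0,1)}}\leq2/n$. A $\sigma'$-cluster point of $(A_n'\delta_{(0,1)})$ would be a probability measure $\nu$ with $\dual{g}{\nu}=0$, which is impossible. Hence (ii) fails.
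\end{example}

\end{document}
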